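\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Growth of sums of independent random variables]{The growth of sums of independent random variables in arbitrary rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rearrangement-invariant spaces, Khintchine inequality, von Bahr--Esseen inequality, Banach-Saks index sets}
\subjclass{46E30, 46B20, 60E15}

\begin{abstract}
{\it For each $\frac12\le q<1$ we characterize the rearrangement-invariant (r.i.) spaces $E$ on $[0,1]$ in which all sums of $n$ independent identically distributed symmetric random variables have norm $O(n^q)$. Nothing is assumed about $E$. The critical exponent is $\max\{\frac12,\beta_E,1-\gamma_E\}$, where $\beta_E$ is the upper Boyd index and $\gamma_E$ is an index of the substitutions $t\mapsto t^{1/\tau}$. Sukochev and Zanin had determined the Lorentz spaces which admit some $q<1$. For summands with different distributions we show that the natural necessary conditions give the von Bahr--Esseen $p$-estimate up to a factor $\log^{1/p}n$, and that this factor is optimal. Applications to Banach-Saks index sets are included.}
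\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Rodin and Semenov \cite{RS}, the Khintchine inequality holds in an r.i.\ space $E$ exactly when $E$ contains $G$, the closure of $L_\infty$ in $\exp(L_2)$. Sukochev and Zanin \cite{SZ} replaced the Rademacher functions by an arbitrary sequence $\{\xi_j\}\subset E$ of independent identically distributed symmetric random variables, and asked in which spaces there is $q<1$ such that always
\begin{equation}\label{growth}
\Big\|\sum_{j=1}^n\xi_j\Big\|_E=O(n^q).
\end{equation}
Their main theorem \cite[Theorem 11 and Corollary 13]{SZ} answers this for Lorentz spaces: such a $q$ exists for $\Lambda(\psi)$ if and only if, for some $k,l\ge2$,
\begin{equation}\label{SZcond}
\limsup_{u\to0}\frac{\psi(ku)}{\psi(u)}<k,\qquad \limsup_{u\to0}\frac{\psi(u^l)}{\psi(u)}<1.
\end{equation}
The exponent comes from a submultiplicativity argument and is not identified. They also found the best exponent for $\exp(L_p)$, and obtained \eqref{growth} for $q>\max\{\frac12,\beta_E\}$ in separable spaces with the Kruglov property \cite[Theorems 3, 16 and 23]{SZ}.

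In this article the problem is solved for every r.i.\ space and every exponent. Together with the dilations $\sigma_\tau$ we use the maps
$$
R_\tau f(t)=f^*(t^{1/\tau})\chi_{(0,e^{-\tau}]}(t),\qquad
\rho(\tau)=\sup_{\|f\|_E\le1}\|R_\tau f\|_E,\qquad \tau\ge1 .
$$
Theorem \ref{main} below states that, for $\frac12<q<1$, property \eqref{growth} is equivalent to
\begin{equation}\label{crit}
\|\sigma_\tau\|_{\mathcal L(E)}=O(\tau^q)\quad\text{and}\quad\rho(\tau)=O(\tau^{q-1}),\qquad\tau\to\infty .
\end{equation}
The equivalence is quantitative, with constants independent of $E$. For $q=\frac12$ one has to add the embeddings $G\subseteq E\subseteq L_2$, and $q<\frac12$ is impossible. In Lorentz, Orlicz and Marcinkiewicz spaces the criterion can be read off from the fundamental function (Corollary \ref{classical}).

The method also applies to summands with different distributions. Here the counterpart of \eqref{growth} is the estimate
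\begin{equation}\label{vBE}
\Big\|\sum_{j=1}^n\xi_j\Big\|_E\le B\Big(\sum_{j=1}^n\|\xi_j\|_E^p\Big)^{1/p}
\end{equation}
for independent mean zero $\xi_j$, which von Bahr and Esseen \cite{BE} proved in $L_p$, $1\le p\le2$. It was extended to spaces with the Kruglov property by Braverman \cite[\S II.2]{Br} and by Astashkin, Sukochev and Zanin \cite{ASZ}; see \cite{AM} for a recent application. Two conditions are necessary for \eqref{vBE}: an upper $p$-estimate, and \eqref{growth} with $q=1/p$. Theorem \ref{vBEthm} shows that they always give \eqref{vBE} with $B=O(\log^{1/p}n)$. The logarithm is absent if either condition holds with a better exponent, and it is absent in all Orlicz and Marcinkiewicz spaces. In general it cannot be improved (Example \ref{logex}).

As an application we compute the Banach-Saks index set $\Gamma_{\rm iid}(E)$ of every separable r.i.\ space, and we remove the Fatou property from the hypotheses of \cite[Theorem 18]{SZ}; see Theorem \ref{BS}.

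The usual route to such estimates is the Johnson--Schechtman comparison of independent and disjoint sums \cite{JS}, which requires the Kruglov property \cite{AS}. Proposition \ref{master} serves as a substitute for it. Its proof follows a familiar scheme, truncation followed by an exponential estimate, which underlies the tail formulae of Hahn and Klass \cite{HK} and of Hitczenko and Montgomery-Smith \cite{HM}; compare also Lata{\l}a's moment formula \cite{La}. We arrange this scheme so that the bound involves only disjoint sums and the maps $R_\tau$. The opposite substitution $f(t)\mapsto f(t^2)$ is known from extrapolation theory \cite{AL}.

\section{Definitions and preliminaries}

\subsection{Rearrangement-invariant spaces}
By an r.i.\ space we mean a Banach space $E$ of measurable functions on $[0,1]$ such that $g\in E$ and $f^*\le g^*$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. Here $f^*$ is the non-increasing right-continuous rearrangement of $|f|$, extended by zero to $[1,\infty)$. Thus $f^*(t)\le\lambda$ if and only if $\PP(|f|>\lambda)\le t$. The norm of a random variable on any probability space is the norm of its rearrangement. We assume neither separability nor the Fatou property.

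We normalize $\|1\|_E=1$ and write $\varphi(u)=\|\chi_{(0,u)}\|_E$, so that $f^*(u)\varphi(u)\le\|f\|_E$. It is standard \cite[\S II.4]{KPS} that $\|f\|_1\le\|f\|_E\le\|f\|_\infty$, and that for $\tau\ge1$ the norm $D(\tau)$ of the dilation $\sigma_\tau f(t)=f(t/\tau)$ on $E$ is at most $\tau$. Consequently, for $\tau\ge1$,
\begin{equation}\label{tails}
\PP(|f|>\lambda)\le\tau\,\PP(|g|>\lambda)\ \text{ for all }\lambda>0\quad\Longrightarrow\quad\|f\|_E\le\tau\|g\|_E .
\end{equation}
Since $(\sigma_\tau f)^*\le\sigma_\tau f^*$, the norm $D(\tau)$ can be computed on non-increasing functions, and it is non-decreasing in $\tau$. The upper Boyd index is $\beta_E=\lim_{\tau\to\infty}\log D(\tau)/\log\tau$.

Let $\psi$ be continuous, increasing and concave, with $\psi(0)=0$ and $\psi(1)=1$. The Lorentz and Marcinkiewicz norms are
$$
\|f\|_{\Lambda(\psi)}=\int_0^1f^*\,d\psi=\int_0^\infty\psi(\PP(|f|>\lambda))\,d\lambda,\qquad
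\|f\|_{M(\psi)}=\sup_{0<t\le1}\frac1{\psi(t)}\int_0^tf^* .
$$
An Orlicz space $L_\Phi$, $\Phi(1)=1$, carries the Luxemburg norm. In these three spaces $\varphi(u)$ equals $\psi(u)$, $u/\psi(u)$ and $1/\Phi^{-1}(1/u)$ respectively. The norm of $\exp(L_2)$ is equivalent to $\sup_tf^*(t)\log^{-1/2}(e/t)$. Therefore
\begin{equation}\label{gauss}
G\subseteq E\quad\Longleftrightarrow\quad\sup_{N\ge1}\big\|\min\{\log^{1/2}(1/t),N\}\big\|_E<\infty .
\end{equation}

\subsection{The index $\gamma_E$}
The distribution of $R_\tau f$ is given by
\begin{equation}\label{distR}
\PP(R_\tau f>\lambda)=\min\{\PP(|f|>\lambda),e^{-1}\}^\tau .
\end{equation}
In particular $R_aR_b=R_{ab}$. Hence $\rho$ is submultiplicative. It is also non-increasing, with $0<\rho\le1$, so the limit
$$
\gamma_E:=\lim_{\tau\to\infty}\frac{-\log\rho(\tau)}{\log\tau}\in[0,\infty]
$$
exists. It is positive if and only if $\rho(\tau)<1$ for some $\tau$. Testing on indicators gives
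\begin{equation}\label{test}
\varphi(\tau u)\le D(\tau)\varphi(u)\quad(u\le1/\tau),\qquad
\varphi(u^\tau)\le\rho(\tau)\varphi(u)\quad(u\le1/e).
\end{equation}

\subsection{Operators $A_n$}
Let $U_j$ be uniformly distributed on $[0,1]$ and let $\varepsilon_j$ be symmetric signs, all independent. As in \cite{SZ}, put
$$A_nf=\sum_{j=1}^n\varepsilon_jf(U_j),\qquad \|A_n\|=\sup_{\|f\|_E\le1}\|A_nf\|_E .$$
By the uniform boundedness principle, \eqref{growth} holds for all admissible sequences if and only if $\|A_n\|=O(n^q)$. The Khintchine inequality in $L_1$ and the triangle inequality give $\sqrt{n/2}\le\|A_n\|\le n$.

We write $\DD_n=\{1,2,4,8,\dots\}\cap[1,n]$. In Sections 3 and 4 the letter $C$ denotes absolute constants. Afterwards constants may depend on the space and on the exponents, but not on $n$, $\tau$ or the functions involved.

\section{Sums of independent random variables}

Let $\xi_1,\dots,\xi_n\in E$ be independent and symmetric. Put $S=\sum_j\xi_j$ and $u_j(\lambda)=\PP(|\xi_j|>\lambda)$. For $I\subseteq\{1,\dots,n\}$ let
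$$
h_I(s)=\inf\Big\{\lambda\ge0:\ \sum_{j\in I}u_j(\lambda)\le s\Big\},\qquad s>0,
$$
be the rearrangement of the disjoint sum of the $\xi_j$, $j\in I$, and let $h=h_{\{1,\dots,n\}}$. When $\|\cdot\|_E$ or $R_\tau$ is applied to $h_I$, we mean the restriction of $h_I$ to $(0,1)$. The first lemma is well known.

\begin{lem}\label{levy}
We have $\|h\|_E\le4\|S\|_E$.
\end{lem}

\begin{proof}
By L\'evy's inequality \cite[Proposition 2.3]{LT},
$$
2\PP(|S|>\lambda)\ge\PP(\max_j|\xi_j|>\lambda)\ge1-e^{-\sum_ju_j(\lambda)}\ge\tfrac12\min\Big\{1,\sum_ju_j(\lambda)\Big\}.
$$
Now apply \eqref{tails}.
\end{proof}

For the upper estimate we select summands at random. Let $I_k$, $k\in\DD_n$, be random subsets of $\{1,\dots,n\}$ such that the events $\{j\in I_k\}$, for all $j$ and $k$, are independent and have probability $1/k$. Probability and expectation on this auxiliary finite space are denoted by $\PP'$ and $\EE'$. Define two functions on $(0,1)$ by
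\begin{equation}\label{HV}
H=\EE'\max_{k\in\DD_n}kR_kh_{I_k},\qquad
V=\max_{k\in\DD_n}v_k\chi_{(0,e^{-k}]},\quad\text{where}\quad v_k=\Big(k\int_k^\infty h^2\Big)^{1/2}.
\end{equation}

\begin{prop}\label{master}
For $0<t<\frac14$ we have $S^*(4t)\le80H(t)+2V(t)$. Consequently,
$$\|S\|_E\le320\,(\|H\|_E+\|V\|_E).$$
\end{prop}

\begin{proof}
Write $t=e^{-x}$, so that $x>1$. Let $K$ be the largest power of two not exceeding $\min\{x,n\}$, and fix $M>4H(t)$. In this proof $k$ runs over $\DD_K$.

By Markov's inequality, with $\PP'$-probability at least $3/4$ we have $kh_{I_k}(e^{-x/k})\le M$ for all $k$. This means that
\begin{equation}\label{event}
\sum_{j\in I_k}u_j(M/k)\le e^{-x/k}\quad\text{for all }k\in\DD_K .
\end{equation}
We draw three deterministic conclusions. First, $I_1=\{1,\dots,n\}$, so
\begin{equation}\label{one}
\sum_ju_j(M)\le t .
\end{equation}
Second, put $J_k=\{j:u_j(M/k)>e^{-x/k}\}$. On the event \eqref{event} all the sets $I_k\cap J_k$ are empty. By independence $\frac34\le\exp(-\sum_k|J_k|/k)$, whence
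\begin{equation}\label{two}
\sum_k|J_k|/k\le1 .
\end{equation}
Third, $Z_k=e^{x/k}\sum_{j\in I_k\setminus J_k}u_j(M/k)$ is a sum of independent variables with values in $[0,1]$, and $\PP'(Z_k\le1)\ge\frac34$. Since $e^{-z}\le1-z/2$ on $[0,1]$, we get $\frac3{4e}\le\EE'e^{-Z_k}\le\exp(-\frac12\EE'Z_k)$. Thus $\EE'Z_k\le3$, that is,
\begin{equation}\label{three}
\sum_{j\notin J_k}u_j(M/k)\le3ke^{-x/k}.
\end{equation}

Now write $S=S_1+S_2+S_3$, where the three sums collect the terms with $|\xi_j|>M$, with $M/K<|\xi_j|\le M$, and with $|\xi_j|\le M/K$. By \eqref{one}, $\PP(S_1\ne0)\le t$.

By \eqref{two}, $|S_2|\le2M(1+W)$, where
$$
W=\sum_j\ \sum_{k:\,j\notin J_k}\frac1k\,\chi_{\{M/k<|\xi_j|\le2M/k\}} .
$$
For fixed $j$ the events in the inner sum are disjoint. So independence and \eqref{three} give
$$
\EE e^{xW}\le\prod_j\Big(1+\sum_{k:\,j\notin J_k}e^{x/k}u_j(M/k)\Big)\le\exp\Big(3\sum_kk\Big)\le e^{6x}.
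$$
Hence $\PP(|S_2|>16M)\le\PP(W>7)\le t$.

If $x\ge n$, then $K>n/2$ and $|S_3|\le2M$. Otherwise $K\le x<2K$. The summands of $S_3$ are independent, symmetric and bounded by $M/K$, and the variance $s^2$ of $S_3$ satisfies
$$
s^2\le\int_0^\infty\min\{h,M/K\}^2\le\frac{M^2+v_K^2}K .
$$
Bernstein's inequality states that $\PP(|S_3|>s\sqrt{2x}+xM/K)\le2e^{-x}$. Since $v_K\le V(t)$, in both cases $\PP(|S_3|>4M+2V(t))\le2t$.

Altogether $\PP(|S|>20M+2V(t))\le4t$. Letting $M$ decrease to $4H(t)$ proves the first assertion. The second follows because $D(4)\le4$.
\end{proof}

We shall also need symmetrization in a form valid in all r.i.\ spaces.

\begin{lem}\label{sym}
If $\eta_1,\dots,\eta_n\in E$ are independent, and independent of the signs $\varepsilon_j$, then $\|\sum_j(\eta_j-\EE\eta_j)\|_E\le8\|\sum_j\varepsilon_j\eta_j\|_E$.
\end{lem}

\begin{proof}
Let $T$ be the sum on the left, let $T'$ be an independent copy of $T$, and put $b=2\|T\|_1$. Then $b\le2\|T-T'\|_1$ and $\PP(|T'|\le b)\ge\frac12$. Hence $\PP(|T|>b+\lambda)\le2\PP(|T-T'|>\lambda)$, and \eqref{tails} gives $\|T\|_E\le4\|T-T'\|_E$. Finally, $T-T'$ is distributed as $\sum_j\varepsilon_j(\eta_j-\eta_j')$, where the $\eta_j'$ are independent copies of the $\eta_j$.
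\end{proof}

\section{Operators $A_n$, $n\ge1$, in general r.i.\ spaces}

For $\frac12\le q\le1$ put
$$L_q(n)=\sup_{1\le\tau\le n}\tau^{-q}\max\{D(\tau),\tau\rho(\tau)\}.$$
Condition \eqref{crit} says that $L_q(n)$ is bounded in $n$.

\begin{lem}\label{lower}
We have $D(n)\le4\|A_n\|$ and $n\rho(2n)\le\|A_n\|$. Moreover,
$$L_q(n)\le8\max_{1\le k\le n}k^{-q}\|A_k\|.$$
\end{lem}

\begin{proof}
The first inequality is Lemma \ref{levy}. Let $u=\PP(|f|>\lambda)$. Considering the event that all summands exceed $\lambda$, and using \eqref{distR}, we get
$$
\PP(|A_nf|>n\lambda)\ge(u/2)^n\ge\min\{u,e^{-1}\}^{2n}=\PP(R_{2n}f>\lambda).
$$
This proves the second inequality.

Denote the maximum in the statement by $a$, so that $a\ge1$, and let $1\le\tau\le n$. Then $D(\tau)\le D(\lceil\tau\rceil)\le8a\tau^q$. If $\tau\ge2$ and $k=\lfloor\tau/2\rfloor$, then $\tau\rho(\tau)\le4k\rho(2k)\le4a\tau^q$. If $\tau<2$, then $\tau\rho(\tau)\le2$.
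\end{proof}

For identically distributed summands, Proposition \ref{master} leads to the maps $kR_k\sigma_a$ with $a$ of order $n/k$. Under \eqref{crit} the obvious estimate $k\rho(k)D(a)$ gives $O(n^q)$ for each $k\in\DD_n$, and summation would lose a factor $\log n$. The next lemma avoids this loss: the composition is always dominated by a single map from one of the two families.

\begin{lem}\label{comp}
Let $\frac12\le q\le1$, $1\le a,k\le n$ and $\|f\|_E\le1$. Then
$$
\|R_k\sigma_af^*\|_E\le L_q(n)\big(a^qe^{-(k-1)/2}+k^{q-1}(1+\log a)\big).
$$
\end{lem}

\begin{proof}
The function $R_k\sigma_af^*$ equals $f^*(t^{1/k}/a)$ for $t\le e^{-k}$ and vanishes elsewhere. For such $t$ we have
$$t^{1/k}\ge e^{k-1}t\qquad\text{and}\qquad 1/a\ge t^{(\log a)/k}.$$
If $k\le1+\log a$, the first inequality gives $R_k\sigma_af^*\le\sigma_bf^*$ with $b=ae^{1-k}\in[1,n]$. The norm is then at most $L_q(n)b^q$. If $k>1+\log a$, the second gives $R_k\sigma_af^*\le R_bf$ with $b=k/(1+\log a)\in[1,k]$. The norm is then at most $L_q(n)b^{q-1}$. Both bounds imply the assertion.
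\end{proof}

We can now prove the main result of the article.

\begin{thm}\label{main}
Let $E$ be an arbitrary r.i.\ space.
\begin{itemize}
\item[(i)] For $\frac12<q\le1$ and every $n\ge1$,
\begin{equation}\label{twosided}
\frac18L_q(n)\le\max_{1\le k\le n}\frac{\|A_k\|}{k^q}\le\frac{C}{2q-1}L_q(n),
\end{equation}
where $C$ is an absolute constant. In particular, $\|A_n\|=O(n^q)$ if and only if \eqref{crit} holds.
\item[(ii)] We have $\|A_n\|=O(n^{1/2})$ if and only if \eqref{crit} holds with $q=\frac12$ and $G\subseteq E\subseteq L_2$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\frac12\le q\le1$, $L=L_q(n)$ and $\|f\|_E\le1$. We apply Proposition \ref{master} to $\xi_j=\varepsilon_jf(U_j)$. Here $h_I(s)=f^*(s/|I|)$ for $I\neq\emptyset$, $h_\emptyset=0$, and $\EE'|I_k|=n/k$. Lemma \ref{comp} and Jensen's inequality give
\begin{equation}\label{Hiid}
\|H\|_E\le L\sum_{k\in\DD_n}\Big(k\Big(\frac nk\Big)^qe^{-(k-1)/2}+k^q\Big(1+\log\Big(1+\frac nk\Big)\Big)\Big)\le CLn^q .
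\end{equation}
In the last step we used $k^q\le n^q(k/n)^{1/2}$.

(i) Since $h(s)=f^*(s/n)$ is non-increasing and vanishes for $s\ge n$,
$$
v_k\le\sum_{m\in\DD_n,\ m\ge k}\sqrt{km}\,f^*(m/n).
$$
Also $f^*(m/n)\chi_{(0,e^{-k}]}\le R_k\sigma_{n/m}f^*$. By Lemma \ref{comp},
\begin{align*}
\|V\|_E&\le L\sum_{m\in\DD_n}\sum_{k\in\DD_m}\sqrt{km}\,\Big(\Big(\frac nm\Big)^qe^{-(k-1)/2}+k^{q-1}\Big(1+\log\frac nm\Big)\Big)\\
&\le CLn^q\sum_{m\in\DD_n}m^{\frac12-q}+\frac{CL}{2q-1}\sum_{m\in\DD_n}m^q\Big(1+\log\frac nm\Big)\le\frac{CLn^q}{2q-1}.
\end{align*}
Thus $\|A_n\|\le CL_q(n)n^q/(2q-1)$. As $L_q(n)$ is non-decreasing in $n$, the upper bound in \eqref{twosided} follows. The lower bound is Lemma \ref{lower}.

(ii) [Sufficiency] We have $v_k\le\sqrt{kn}\,\|f\|_2$, and so
$$V(t)\le\sqrt n\,\|f\|_2\min\{\log(1/t),n\}^{1/2}.$$
The embedding $E\subseteq L_2$ is continuous by the closed graph theorem. Hence \eqref{gauss} gives $\|V\|_E=O(\sqrt n)$ uniformly in $f$, and it remains to use \eqref{Hiid}.

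[Necessity] Suppose that $\|A_n\|\le c\sqrt n$. Lemma \ref{lower} gives \eqref{crit}. For bounded $f$ the central limit theorem yields
$$\sqrt{2/\pi}\,\|f\|_2=\lim_nn^{-1/2}\|A_nf\|_1\le c\|f\|_E .$$
By truncation, $E\subseteq L_2$. Next, let $Z_n=n^{-1/2}A_n1$ and let $Z$ be a standard Gaussian variable. For fixed $N$ the monotone functions $\min\{Z_n^*,N\}$ converge pointwise on $(0,1)$ to $\min\{Z^*,N\}$. The limit decreases continuously from $N$ to $0$, so the convergence is uniform. Hence $\|\min\{Z^*,N\}\|_E\le c$ for all $N$. Since $\log^{1/2}(1/t)\le C(1+Z^*(t))$, we obtain $G\subseteq E$ from \eqref{gauss}. (This last step is the argument of \cite{RS}.)
\end{proof}

\begin{cor}\label{exponent}
In every r.i.\ space $E$,
$$
\lim_{n\to\infty}\frac{\log\|A_n\|}{\log n}=\max\Big\{\frac12,\ \beta_E,\ 1-\gamma_E\Big\}.
$$
In particular, \eqref{growth} holds with some $q<1$ if and only if $\beta_E<1$ and $\gamma_E>0$.
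\end{cor}

\begin{proof}
Denote the maximum by $q_0$. The lower limit is at least $q_0$, by Lemma \ref{lower} and the bound $\|A_n\|\ge\sqrt{n/2}$. If $q_0=1$, use $\|A_n\|\le n$. Otherwise \eqref{crit} holds for every $q\in(q_0,1)$, and Theorem \ref{main}(i) applies.
\end{proof}

\section{Operators $A_n$, $n\ge1$, in Lorentz, Orlicz and Marcinkiewicz spaces}

Fix $\frac12\le q<1$. By \eqref{test}, condition \eqref{crit} implies that for all $\tau\ge1$
\begin{align}
\varphi(\tau u)&\le C\tau^q\varphi(u),&&0<u\le1/\tau,\label{F1}\\
\varphi(u^\tau)&\le C\tau^{q-1}\varphi(u),&&0<u\le1/e.\label{F2}
\end{align}
To obtain the converse in the classical spaces, we use the function $w(t)=1/\varphi(\sqrt t)$.

\begin{lem}\label{wlem}
\begin{itemize}
\item[(i)] If \eqref{F2} holds, then $R_\tau f\le C\tau^{q-1}\|f\|_E\,w$ for all $\tau\ge2$.
\item[(ii)] If $E$ is an Orlicz or a Marcinkiewicz space satisfying \eqref{F1}, then $w\in E$ and $D(\tau)\le C\tau^q$. In the Marcinkiewicz case also $1/\varphi\in E$.
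\end{itemize}
\end{lem}

\begin{proof}
(i) Let $t\le e^{-\tau}$ and $u=t^{1/\tau}$. Then $R_\tau f(t)\le\|f\|_E/\varphi(u)$, and $\varphi(\sqrt t)=\varphi(u^{\tau/2})\le C(\tau/2)^{q-1}\varphi(u)$.

(ii) In $L_\Phi$ we have $\int_0^1\Phi(w)=\int_0^1t^{-1/2}dt=2$, so $w\in L_\Phi$. Condition \eqref{F1} reads $\Phi^{-1}(\tau s)\le C\tau^q\Phi^{-1}(s)$ for $s\ge1$. Taking $s=\max\{1,\Phi(y)/\tau\}$, we get $\Phi(y/(C\tau^q))\le1+\Phi(y)/\tau$ for all $y\ge0$. So $\int_0^1\Phi(\sigma_\tau f^*/(C\tau^q))\le2$ whenever $\|f\|_E\le1$, and $D(\tau)\le2C\tau^q$.

In $M(\psi)$, condition \eqref{F1} gives $\int_0^tds/\varphi(s)\le Ct/\varphi(t)=C\psi(t)$, because $q<1$. Thus $1/\varphi\in E$. It remains to note that $w\le1/\varphi$ and that
$\sigma_\tau f^*(t)\le\|f\|_E/\varphi(t/\tau)\le C\tau^q\|f\|_E/\varphi(t)$.
\end{proof}

\begin{cor}\label{classical}
Let $E$ be a Lorentz, Orlicz or Marcinkiewicz space. For $\frac12<q<1$ we have $\|A_n\|=O(n^q)$ if and only if \eqref{F1} and \eqref{F2} hold. For $q=\frac12$ the same criterion is valid in Orlicz spaces. In $\Lambda(\psi)$ and in $M(\psi)$ it has to be supplemented for $q=\frac12$ by, respectively,
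$$
\int_0^1\log^{1/2}(1/t)\,d\psi(t)<\infty\qquad\text{and}\qquad\int_0^1\frac{\psi(t)^2}{t^2}\,dt<\infty .
$$
\end{cor}

\begin{proof}
In $\Lambda(\psi)$, the expression of the norm through the distribution function and \eqref{distR} show that
\begin{equation}\label{lorentz}
D(\tau)=\sup_{0<u\le1/\tau}\frac{\psi(\tau u)}{\psi(u)},\qquad\rho(\tau)=\sup_{0<u\le1/e}\frac{\psi(u^\tau)}{\psi(u)} .
\end{equation}
Together with Lemma \ref{wlem}, this shows that in all three classes \eqref{crit} is equivalent to \eqref{F1} and \eqref{F2}. By Theorem \ref{main}, it remains to examine the embeddings $G\subseteq E\subseteq L_2$ when these conditions hold with $q=\frac12$. In that case $\varphi(u)\ge c\sqrt u$ and $\log^{1/2}(1/t)\le Cw(t)$.

The first inequality gives $\Lambda(\psi)\subseteq\Lambda(\sqrt t)\subseteq L_2$ and $L_\Phi\subseteq L_2$. The second gives $G\subseteq L_\Phi$ and $G\subseteq M(\psi)$. By \eqref{gauss}, $G\subseteq\Lambda(\psi)$ is the first integral condition. Finally, $M(\psi)$ contains $1/\varphi$, which dominates the rearrangements of all elements of the unit ball. So $M(\psi)\subseteq L_2$ is the second integral condition.
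\end{proof}

\begin{rem}\rm
Corollary \ref{exponent} contains the criterion \eqref{SZcond}. The first condition there means $\beta_{\Lambda(\psi)}<1$ \cite[Remark 14]{SZ}. The second follows from $\gamma_{\Lambda(\psi)}>0$ by \eqref{lorentz}. Conversely, let $\psi(u^l)\le c\psi(u)$ for $u\le u_0$, with $c<1$. Then $\rho(\tau)\le\max\{c,\psi(e^{-\tau})/\psi(u_0)\}<1$ for large $\tau$, and so $\gamma_{\Lambda(\psi)}>0$.
\end{rem}

\section{Summands with different distributions}

For $1<p\le2$ let $B_p(n)$ be the least $B$ such that \eqref{vBE} holds for all independent mean zero $\xi_1,\dots,\xi_n\in E$.

The space $E$ satisfies an upper $r$-estimate if $\|\sum_if_i\|_E^r\le C\sum_i\|f_i\|_E^r$ for all finite disjoint families. In that case
\begin{equation}\label{upper}
\big\|\max_i|f_i|\big\|_E^r\le C\sum_i\|f_i\|_E^r,\qquad\|h_I\|_E^r\le C\sum_{j\in I}\|\xi_j\|_E^r
\end{equation}
for arbitrary $f_i$ and $\xi_j$. Indeed, $\max_i|f_i|$ is a sum of disjoint pieces of the $|f_i|$, and $h_I\chi_{(0,1)}$ is equimeasurable with a sum of disjoint functions $g_j$ such that $g_j^*\le\xi_j^*$. In particular $D(\tau)\le C\tau^{1/r}$, and so $\varphi(u)\ge cu^{1/r}$ by \eqref{test}.

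\begin{thm}\label{vBEthm}
Let $E$ be an r.i.\ space and let $1<p\le2$.
\begin{itemize}
\item[(i)] If $\sup_nB_p(n)<\infty$, then $E$ satisfies an upper $p$-estimate and $\|A_n\|=O(n^{1/p})$.
\item[(ii)] Let $E$ satisfy an upper $p$-estimate, and let $E\subseteq L_2$ if $p=2$. Then
$$
B_p(n)\le C\Big(\sum_{k\in\DD_n}k^{p-1}\rho(k)^p\Big)^{1/p}.
$$
In particular, $B_p(n)$ is then bounded if $\gamma_E>1-1/p$. The two conditions in {\rm(i)} always imply $B_p(n)=O(\log^{1/p}n)$.
\item[(iii)] The two conditions in {\rm(i)} imply $\sup_nB_p(n)<\infty$ if $E$ satisfies an upper $r$-estimate for some $r>p$, and also if $E$ is an Orlicz or a Marcinkiewicz space.
\end{itemize}
\end{thm}

\begin{proof}
(i) The bound for $A_n$ is a special case of \eqref{vBE}. The upper estimate follows from Lemma \ref{levy}, applied to independent symmetric variables equimeasurable with the given disjoint functions.

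For the other parts, Lemma \ref{sym} allows us to take the $\xi_j$ symmetric. Put $c_j=\|\xi_j\|_E^p$ and normalize $\sum_jc_j=1$. We have to estimate the functions \eqref{HV}.

(ii) By Jensen's inequality and \eqref{upper},
$$
\|H\|_E^p\le C\sum_{k\in\DD_n}k^p\rho(k)^p\,\EE'\sum_{j\in I_k}c_j=C\sum_{k\in\DD_n}k^{p-1}\rho(k)^p .
$$
We claim that
\begin{equation}\label{vk}
v_k\le Ck^{1-1/p}.
\end{equation}
For $p=2$ this holds because $\int_0^\infty h^2=\sum_j\|\xi_j\|_2^2\le C$. For $p<2$, the bound $\varphi(u)\ge cu^{1/p}$ gives $\lambda^pu_j(\lambda)\le Cc_j$. Hence $h(s)\le Cs^{-1/p}$, and \eqref{vk} follows by integration. By \eqref{upper} and \eqref{test},
\begin{equation}\label{Vp}
\|V\|_E^p\le C\sum_{k\in\DD_n}v_k^p\rho(k)^p .
\end{equation}
Proposition \ref{master} now gives the bound for $B_p(n)$. The last assertion of (ii) follows from it and Theorem \ref{main}.

(iii) By Theorem \ref{main}, $k\rho(k)\le Ck^{1/p}$. Call a pair $(j,k)$, $k\in\DD_n$, small if $kc_j\le1$ and large otherwise. Summing geometric series in $k$, we obtain for each fixed $s>1$
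\begin{align}
\EE'\sum_{\substack{(j,k)\text{ small}\\ j\in I_k}}(kc_j)^s&=\sum_jc_j\sum_{k:\,kc_j\le1}(kc_j)^{s-1}\le C,\label{small}\\
\EE'\sum_{\substack{(j,k)\text{ large}\\ j\in I_k}}(kc_j)^{1/p}&=\sum_jc_j\sum_{k:\,kc_j>1}(kc_j)^{1/p-1}\le C.\label{large}
\end{align}

Suppose that $E$ satisfies an upper $r$-estimate with $p<r<\infty$. By \eqref{upper},
$$
\|H\|_E\le C\,\EE'\Big(\sum_{k\in\DD_n}\sum_{j\in I_k}(kc_j)^{r/p}\Big)^{1/r}\le C .
$$
Here the small pairs are handled by Jensen's inequality and \eqref{small}, and the large ones by $\|\cdot\|_{\ell_r}\le\|\cdot\|_{\ell_1}$ and \eqref{large}. If $p=2$, then $G\subseteq E$, and $\|V\|_E\le C$ by \eqref{vk} and \eqref{gauss}. Let $p<2$. The bound $\varphi(u)\ge cu^{1/r}$ gives $E\subseteq L_p$, so $\int_0^\infty h^p\le C$. With $k,m\in\DD_n$ we have $v_k^p\le k^{p/2}\sum_{m\ge k}m^{p/2}h(m)^p$. Therefore \eqref{Vp} yields
$$
\|V\|_E^p\le C\sum_mm^{p/2}h(m)^p\sum_{k\le m}k^{1-p/2}\le C\sum_mmh(m)^p\le C\int_0^\infty h^p\le C .
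$$

Suppose now that $E$ is an Orlicz or a Marcinkiewicz space. Lemma \ref{wlem} applies with $q=1/p$. Thus $w\in E$ and, for $k\ge2$,
$$
kR_kh_{I_k}\le CY_k^{1/p}w,\qquad\text{where}\quad Y_k=\sum_{j\in I_k}kc_j .
$$
The term $k=1$ has norm at most $\|h\|_E\le C$. Write $Y_k=Y_k'+Y_k''$, the contributions of the small and of the large pairs. By \eqref{large}, $\EE'\max_k(Y_k'')^{1/p}\le C$. Further, $\EE'Y_k'\le1$, and $\sum_k\operatorname{Var}Y_k'\le C$ by independence and \eqref{small} with $s=2$. Hence
$$\EE'\max_kY_k'\le1+\Big(\sum_k\operatorname{Var}Y_k'\Big)^{1/2}\le C,$$
and $\|H\|_E\le C$. Finally, $V\le Cw$ by \eqref{vk}, Lemma \ref{wlem}(i) with $f=1$, and the inequality $w\ge1$.
\end{proof}

\section{Applications to Banach-Saks index sets}

A sequence in $E$ is a $p$-BS-sequence if $\|\sum_{k=1}^my_k\|_E=O(m^{1/p})$ for each of its subsequences $\{y_k\}$. The set $\Gamma_{\rm i}(E)$ consists of those $p\ge1$ for which every weakly null sequence of independent functions has a $p$-BS-subsequence. The sets $\Gamma_{\rm iid}(E)$ and $\Gamma_{\rm d}(E)$ are defined in the same way by independent identically distributed sequences and by disjoint sequences. All three contain $1$.

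We use two known facts about separable $E$. First, $\Gamma_{\rm i}(E)\subseteq\Gamma_{\rm iid}(E)\cap\Gamma_{\rm d}(E)$ and $\Gamma_{\rm iid}(E)\subseteq[1,2]$ \cite[Lemma 4.1]{ASS}. Second, $p\in[1,2]$ belongs to $\Gamma_{\rm iid}(E)$ if and only if $\|A_n\|=O(n^{1/p})$ \cite[Remark 2]{SZ}. For spaces with the Fatou property, part (ii) below is contained in the proof of \cite[Theorem 18]{SZ}. We adapt the subsequence splitting used there and in \cite{ASS}.

\begin{thm}\label{BS}
Let $E$ be a separable r.i.\ space.
\begin{itemize}
\item[(i)] A number $p\in(1,2]$ belongs to $\Gamma_{\rm iid}(E)$ if and only if \eqref{crit} holds with $q=1/p$ and, in the case $p=2$, also $G\subseteq E\subseteq L_2$. In particular,
$$\sup\Gamma_{\rm iid}(E)=\big(\max\{\tfrac12,\beta_E,1-\gamma_E\}\big)^{-1}.$$
\item[(ii)] $\Gamma_{\rm i}(E)=\Gamma_{\rm iid}(E)\cap\Gamma_{\rm d}(E)$.
\end{itemize}
\end{thm}

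\begin{proof}
Part (i) follows from Theorem \ref{main} and Corollary \ref{exponent}.

For (ii), let $p>1$ belong to $\Gamma_{\rm iid}(E)\cap\Gamma_{\rm d}(E)$, and let $\{x_n\}$ be independent and weakly null, with $\|x_n\|_E\le1$. By Helly's theorem we may assume that $x_n^*\to f$ almost everywhere. Since $E$ is separable, its norm is order continuous. So $\min\{x_n^*,N\}\to\min\{f,N\}$ in $E$ for each $N$, and $\|\min\{f,N\}\|_E\le1$. Passing to a subsequence, we may assume that
$$\|\min\{x_n^*,n\}-\min\{f,n\}\|_E\le2^{-n}.$$
Put $y_n=\max\{-n,\min\{x_n,n\}\}$ and $z_n=x_n-y_n$. The sequence $\{x_n\}$ is weakly null in $L_1$, hence uniformly integrable, and so $\EE y_n\to0$. Choose an infinite set $J$ with $\sum_{n\in J}|\EE y_n|\le1$.

For finite $I\subset J$ the function $g=\max_{n\in I}y_n^*$ satisfies $\|g\|_E\le2$. The sum $\sum_{n\in I}\varepsilon_ny_n$ is distributed as $\sum_{n\in I}\varepsilon_ny_n^*(U_n)$. The contraction principle \cite[Theorem 4.4]{LT}, applied conditionally on the $U_n$, gives
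$$\PP\Big(\Big|\sum_{n\in I}\varepsilon_ny_n\Big|>\lambda\Big)\le2\PP(|A_{|I|}g|>\lambda).$$
By \eqref{tails} and Lemma \ref{sym},
\begin{equation}\label{ybound}
\Big\|\sum_{n\in I}y_n\Big\|_E\le1+32\|A_{|I|}\|\le C|I|^{1/p}.
\end{equation}
Since $p>1$, no functional can exceed a fixed positive number on infinitely many $y_n$, $n\in J$. Thus $\{y_n\}_{n\in J}$ is weakly null, and so is $\{z_n\}_{n\in J}$.

The support of $z_n$ has measure at most $1/n$. By order continuity there are $n_1<n_2<\dots$ in $J$ such that the restriction of $z_{n_i}$ to $\bigcup_{l>i}\operatorname{supp}z_{n_l}$ has norm at most $2^{-i}$. So $\{z_{n_i}\}$ is an absolutely summable perturbation of a weakly null disjoint sequence, and therefore has a $p$-BS-subsequence. By \eqref{ybound}, the corresponding subsequence of $\{x_n\}$ is a $p$-BS-sequence.
\end{proof}

\section{Concluding remarks and examples}

\begin{rem}\rm
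The index $\gamma_E$ does not appear in results that rest on the Kruglov property, for the following reason. The Johnson--Schechtman inequality in $E$ implies $\|A_ng\|_E\le C\|f\|_E$ for $g(t)=f^*(nt)$. With $u=\PP(|f|>\lambda)$ we have
$$\PP(|A_ng|>n\lambda)\ge\Big(\frac u{2n}\Big)^n\ge\min\{u,e^{-1}\}^{n(2+\log n)}.$$
Thus $n\rho(n(2+\log n))\le C$, and $\gamma_E\ge1$. In such spaces the conditions on $\rho$ in Theorems \ref{main} and \ref{vBEthm}(ii) hold automatically.
\end{rem}

Neither embedding can be omitted from Theorem \ref{main}(ii). The space $M(\sqrt t)$ satisfies \eqref{crit} with $q=\frac12$ and contains $G$, but it is not contained in $L_2$. For the other embedding take $a=\frac12$ in the next example. This is the space of \cite[Example 24]{SZ}, where it was shown that $\Gamma_{\rm i}\ne\{1\}$.

\begin{ex}
Let $a>0$, and let $\psi(t)$ be proportional to $\log^{-a}(1/t)$ near zero. Then $\Gamma_{\rm i}(\Lambda(\psi))=\Gamma_{\rm iid}(\Lambda(\psi))$ equals $[1,\frac1{1-a}]$ for $a<\frac12$, equals $[1,2)$ for $a=\frac12$, and equals $[1,2]$ for $a>\frac12$.
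\end{ex}

\begin{proof}
The two sets coincide by \cite[Corollary 20]{SZ}. By \eqref{lorentz}, $D(\tau)\le C\log^a(e\tau)$ and $\rho(\tau)$ is of exact order $\tau^{-a}$. The first integral in Corollary \ref{classical} converges precisely when $a>\frac12$.
\end{proof}

The last example shows that the logarithm in Theorem \ref{vBEthm}(ii) is optimal. So in general \eqref{vBE} cannot be decided by testing it on disjoint and on identically distributed sequences. The matrix in the proof is borrowed from the classical argument that weak $L_1$ is not normable. We give $\ell_{p,\infty}$ the norm $\sup_NN^{1/p-1}\sum_{i\le N}z_i^*$.

\begin{ex}\label{logex}
Let $1<p\le2$ and $a=1-1/p$. Define an r.i.\ space $E$, up to normalization, by
$$
\|f\|_E=\|\{z_i(f)\}_{i\ge2}\|_{\ell_{p,\infty}},\qquad z_i(f)=i^{-1}2^{-ia}\|f\|_{2^i}.
$$
Then $E$ satisfies an upper $p$-estimate and $\|A_n\|=O(n^{1/p})$, but $B_p(n)\ge c\log^{1/p}n$ for some $c>0$ and all $n\ge2$.
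\end{ex}

\begin{proof}
{\it The upper estimate.} For $f\in E$ and $\lambda>0$ we have $\#\{i:z_i(f)>\lambda\}\le\lambda^{-p}\|f\|_E^p$. Hence $\sum_i\min\{z_i(f),\lambda\}^4\le2\lambda^{4-p}\|f\|_E^p$. If the $f_j$ are disjoint, then $z_i(\sum_jf_j)^4\le\sum_jz_i(f_j)^4$, because $2^i\ge4$. Therefore
$$
\#\Big\{i:z_i\Big(\sum_jf_j\Big)>\lambda\Big\}\le\lambda^{-4}\sum_{i,j}\min\{z_i(f_j),\lambda\}^4\le2\lambda^{-p}\sum_j\|f_j\|_E^p .
$$
This gives the upper $p$-estimate, and with it $D(\tau)\le C\tau^{1/p}$.

{\it The operators $A_n$.} Let $k=2^l$. For $r\ge4k$, the inequality $sf^*(s)^{r/k}\le\|f\|_{r/k}^{r/k}$ gives
$$
\|R_kf\|_r^r=k\int_0^{1/e}f^*(s)^rs^{k-1}\,ds\le k\|f\|_{r/k}^r .
$$
Hence $z_i(R_kf)\le2k^{-a}z_{i-l}(f)$ for $i\ge l+2$. For $r<4k$, H\"older's inequality on $(0,e^{-k}]$ gives $\|R_kf\|_r\le e^{1/4-k/r}\|R_kf\|_{4k}\le3e^{-k/r}\|f\|_4$. Put $\theta(s)=s^ae^{-s}$, and note that $\theta(s)\le C\min\{s,1/s\}^a$. Then
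$$
\sum_{2\le i<l+2}z_i(R_kf)\le3k^{-a}\|f\|_4\sum_i\theta(2^{l-i})\le Ck^{-a}\|f\|_E .
$$
Thus $\rho(k)\le Ck^{-a}$, and by monotonicity \eqref{crit} holds with $q=1/p$. Clearly $E\subseteq L_4$. If $p=2$ and $f\in\exp(L_2)$, then $z_i(f)=O(1/i)$, so $G\subseteq E$. By Theorem \ref{main}, $\|A_n\|=O(n^{1/p})$.

{\it The lower bound.} Put $\kappa=\sum_{\nu=1}^n1/\nu$. Let $(\lambda_{jl})$ be the $n\times n$ circulant matrix with first row $\{1/(\nu\kappa)\}_{\nu=1}^n$. Its columns sum to $1$, and $2^{-2n}\le\lambda_{jl}\le1$. For $1\le j,l\le n$ set
$$i_l=4n(n+l),\qquad r_l=2^{i_l},\qquad m_{jl}=\lfloor\log_2(\lambda_{jl}r_l)\rfloor .$$
Then $i_l-2n\le m_{jl}\le i_l$. So the integers $m_{j1},\dots,m_{jn}$ are distinct, and $i_l\le2m_{jl}$.

Let $\xi_1,\dots,\xi_n$ be independent and defined as follows. On $2n$ disjoint events $\xi_j$ takes the values $\pm i_l\lambda_{jl}r_l^a$, $1\le l\le n$, each with probability $\exp(-\lambda_{jl}r_l)$, and it vanishes elsewhere. These probabilities add up to less than $1$. By the triangle inequality in $L_{2^i}$ and the bound $m/i\le1+|i-m|$,
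$$
z_i(\xi_j)\le2\sum_l\frac{i_l}i\,\lambda_{jl}^{1/p}\,\theta(\lambda_{jl}r_l2^{-i})\le C\sum_l\lambda_{jl}^{1/p}(1+|i-m_{jl}|)\,2^{-a|i-m_{jl}|}.
$$
The right-hand side is the convolution of a fixed summable sequence with a rearrangement of $\{(\nu\kappa)^{-1/p}\}_{\nu=1}^n$. Consequently $\|\xi_j\|_E\le C\kappa^{-1/p}$.

On the other hand, for each $l$ the sum $S=\sum_j\xi_j$ takes the value $i_lr_l^a$ with probability at least $\prod_j\exp(-\lambda_{jl}r_l)=e^{-r_l}$. Hence $z_{i_l}(S)\ge1/e$ for $l=1,\dots,n$, and $\|S\|_E\ge n^{1/p}/e$. Substituting in \eqref{vBE}, we get $B_p(n)\ge c\kappa^{1/p}\ge c\log^{1/p}n$.
\end{proof}

\end{document}
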